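\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dev}{dev}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title[A short proof of the rigidity of the \'Alvarez class]{A short proof of the rigidity of the \'Alvarez class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cF$ be a Riemannian foliation of a closed manifold $M$. Nozawa proved that the periods of its \'Alvarez class are logarithms of algebraic integers when the holonomy group of the associated Lie foliation is polycyclic. This applies if $\pi_1M$ is polycyclic or if $\cF$ has polynomial growth. We give a short proof which starts from the definition of the class and computes its periods by integration by parts. Molino's commuting sheaf and its characteristic classes are not needed.
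\end{abstract}

\maketitle

\section{Introduction}

A foliation is called minimizable if its leaves are minimal submanifolds for some Riemannian metric. For a Riemannian foliation $\cF$ of a closed manifold $M$, the only obstruction to this property is the \'Alvarez class $\xi(\cF)\in H^1(M;\mathbb{R})$, which is represented by the basic component of the mean curvature form \cite{AL1}. Nozawa \cite{N2} found an arithmetic restriction on the periods of this class. Together with his continuity theorem \cite{N3}, it shows that minimizability is invariant under deformation for a large class of Riemannian foliations. The purpose of this paper is to give a shorter and more elementary proof of that restriction.

To state it, let $M$ be closed and connected, and fix a bundle-like metric. Write $\cF^1$ for the lift of $\cF$ to the bundle $M^1$ of transverse orthonormal frames. Choose $x_0\in M^1$, and write $F$ for the closure of the leaf through $x_0$. Molino's structure theorem, recalled in Section \ref{sec:periods}, makes $\cF^1|_F$ a Lie foliation modelled on a connected and simply connected Lie group $G$. Its holonomy group is a dense subgroup $\Gamma$ of $G$, and $\fg=\Lie(G)$ is called the structural Lie algebra of $\cF$.

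\begin{thm}[Nozawa \cite{N2}]\label{thm:main}
Suppose that $\Gamma$ is polycyclic. Then $\exp\int_\gamma\xi(\cF)$ is an algebraic integer for each loop $\gamma$ in $M$.
\end{thm}

The geometric part of the proof in \cite{N2} has three steps. The \'Alvarez class is shown to be natural under $M^1\to M$, by a computation on the frame bundle of $M^1$. It is identified with the determinant of the holonomy of Molino's commuting sheaf, by the main theorem of \'Alvarez L\'opez \cite{AL2}, whose proof uses secondary characteristic classes and the structure theory of pseudogroups of local isometries. Finally, that holonomy is factored through the mapping class group of $(F,x_0,\cF^1|_F)$.

We replace these three steps by one identity: the basic mean curvature form, evaluated on a foliate vector field, is a difference of two divergences (Lemma \ref{lem:div}). Integrated along a flow, the identity exhibits each period on $M^1$ as the logarithm of a Jacobian determinant (Proposition \ref{prop:period}). From foliation theory, the proof of Theorem \ref{thm:main} takes only Rummler's formula for the mean curvature and what is needed to state the theorem, namely the definition of $\xi(\cF)$ and the structure theorem.

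Several ideas come from earlier work. Leafwise and transverse volumes are compared along leaf closures in \cite[Section 7]{AL2} and, for unimodular $\fg$, in \cite{N1} by means of Masa's duality theorem. Equation \eqref{eq:green} below is a form of the transverse divergence theorem (see \cite[Theorem 4.35]{To} and \cite[Corollary 3.3]{AL1}). The passage from a foliated diffeomorphism of $F$ to an automorphism of $G$ preserving $\Gamma$ is taken from \cite{N1,N2}. So is the use of the derived series in Section \ref{sec:poly}, which \cite{N2} relates to a lemma of Meigniez (see \cite{Me}). We prove each of these facts in the form we need. Our contribution is the direct route to Proposition \ref{prop:period}, whose statement is implicit in \cite{N2}.

The same proposition yields the second theorem of \cite{N2}.

\begin{thm}\label{thm:ss}
If $\fg$ is semisimple, then $\cF$ is minimizable.
\end{thm}

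For completeness we also derive the corollaries given there.

\begin{cor}\label{cor:pi}
The conclusion of Theorem \ref{thm:main} holds whenever $\pi_1M$ is polycyclic.
\end{cor}

\begin{cor}\label{cor:growth}
The conclusion of Theorem \ref{thm:main} holds whenever all leaves of $\cF$ have polynomial growth, and in particular when $\dim\cF=1$.
\end{cor}

\section{Periods of the \'Alvarez class as Jacobian determinants}\label{sec:periods}

We begin with the definitions. A form $\alpha$ is basic if $\iota_Z\alpha=0$ and $L_Z\alpha=0$ for all vector fields $Z$ tangent to the leaves. A vector field is foliate if, in foliated charts, its transverse components depend only on the transverse coordinates. Equivalently, its flow preserves the foliation.

Let $g$ be the bundle-like metric and $\vol_g$ its Riemannian density. Let $\chi$ be the characteristic form, which is defined locally up to sign: it restricts to the Riemannian volume form of the leaves, and $\iota_v\chi=0$ for $v\perp T\cF$. The mean curvature form $\kappa$ vanishes on $T\cF$ and satisfies Rummler's formula \cite{Ru}:
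\begin{equation}\label{eq:rummler}
(\iota_v d\chi)|_{T\cF}=-\kappa(v)\,\chi|_{T\cF}\qquad (v\perp T\cF).
\end{equation}
Its basic component $\kappa_b$ is the basic $1$-form for which $\kappa-\kappa_b$ is $L^2$-orthogonal to all basic $1$-forms. This form is closed, and $\xi(\cF)=[\kappa_b]$ by definition \cite{AL1}.

Let $q$ be the codimension of $\cF$, so that $\pi\colon M^1\to M$ is a principal $O(q)$-bundle. The structure theorem of Molino, with Fedida's description of Lie foliations, consists of the following statements (see \cite[Chapters 4 and 5]{Mo} or \cite[Chapter 4]{MM}).
\begin{enumerate}
\item[(a)] The foliation $\cF^1$ is $O(q)$-invariant, and $D\pi\colon T\cF^1\to T\cF$ is a fiberwise isomorphism. The components of the tautological form and of the transverse Levi-Civita connection form are basic, and they form a coframe of $TM^1/T\cF^1$.
\item[(b)] The leaf closures of $\cF^1$ are the fibers of a bundle $p\colon M^1\to W$ over a closed manifold.
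\item[(c)] The bundle $T\cF^1|_F$ is the kernel of a pointwise surjective $\fg$-valued $1$-form $\omega$ on $F$ with $d\omega+\frac12[\omega,\omega]=0$. In particular $\omega$ is basic. Let $(\tilde F,\tilde x_0)$ be the universal cover of $(F,x_0)$. There is a map $\dev\colon(\tilde F,\tilde x_0)\to(G,e)$ which pulls the left Maurer--Cartan form $\theta$ back to the lift $\tilde\omega$ of $\omega$. The holonomy group $\Gamma$ is the image under $\dev$ of the fiber over $x_0$. It is a quotient of $\pi_1F$ and is dense in $G$.
\end{enumerate}

Let $\nu$ be the exterior product of the coframe in (a). We define smooth positive densities on $M^1$ and on $W$ by
\[
\mu=|\pi^*\chi\wedge\nu|,\qquad m=p_*\mu .
\]
In a local trivialization of $\pi$, the density $\mu$ is the product of $\vol_g$ with a fixed Haar measure of $O(q)$. Thus $\mu$ is $O(q)$-invariant, and $\pi_*\mu$ is a constant multiple of $\vol_g$.

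By (b), we may identify basic functions on $M^1$ with functions on $W$. A foliate field $X$ on $M^1$ projects to a field $\bar X$ on $W$, because its flow permutes the leaf closures. We define two divergences by
\[
L_X\nu=(\Div_\nu X)\,\nu,\qquad L_{\bar X}m=(\Div_m\bar X)\,m .
\]
The function $\Div_\nu X$ is well defined and basic, since $\nu$ and $L_X\nu$ are basic forms of top transverse degree.

\begin{lem}\label{lem:div}
Every foliate vector field $X$ on $M^1$ satisfies
\[
(\pi^*\kappa_b)(X)=\Div_\nu X-\Div_m\bar X .
\]
\end{lem}

\begin{proof}
Consider the basic function $h_X=\Div_\nu X-(\pi^*\kappa_b)(X)$. We first show that
\begin{equation}\label{eq:green}
\int_W h_X\,m=\int_{M^1}h_X\,\mu=0 .
\end{equation}
Adding to $X$ a field tangent to $\cF^1$ does not change $h_X$, so for this purpose we may assume $D\pi(X)\perp T\cF$. Then $\iota_X\pi^*\chi=0$, and so $L_X\pi^*\chi=\iota_X\pi^*d\chi$. The product of a form with $\nu$ depends only on its restriction to $T\cF^1$. Hence \eqref{eq:rummler} gives
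\[
L_X\mu=\bigl(\Div_\nu X-(\pi^*\kappa)(X)\bigr)\mu .
\]
The left side has integral zero, and therefore
\[
\int_{M^1}h_X\,\mu=\int_{M^1}\pi^*(\kappa-\kappa_b)(X)\,\mu .
\]
The last integral is unchanged if $X$ is replaced by its average over $O(q)$. That average projects to a foliate field $Y$ on $M$ which is orthogonal to the leaves. So the integral is a constant multiple of $\int_M(\kappa-\kappa_b)(Y)\vol_g$. Since $g$ is bundle-like, the form $g(Y,\cdot)$ is basic, and this integral vanishes by the definition of $\kappa_b$. This proves \eqref{eq:green}.

For $f\in C^\infty(W)$, the field $fX$ is again foliate, and $h_{fX}=fh_X+\bar Xf$. Applying \eqref{eq:green} to $fX$ and integrating by parts on $W$, we get
\[
0=\int_W(fh_X+\bar Xf)\,m=\int_W f\,(h_X-\Div_m\bar X)\,m .
\]
As $f$ is arbitrary, $h_X=\Div_m\bar X$.
\end{proof}

For an automorphism $a$ of a Lie group, $Da$ denotes the induced automorphism of its Lie algebra.

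\begin{prop}\label{prop:period}
For each smooth loop $c\colon[0,1]\to M^1$ based at $x_0$, there is an automorphism $a$ of $G$ such that $a(\Gamma)=\Gamma$ and
\[
\exp\int_{\pi\circ c}\xi(\cF)=|\det Da| .
\]
\end{prop}

\begin{proof}
Finitely many foliate fields $X_i$ span $TM^1$: take lifts of the frame dual to the coframe in (a), together with fields spanning $T\cF^1$. Write $c'(t)=\sum_i u_i(t)X_i(c(t))$ with smooth functions $u_i$, and let $\phi_t$ be the flow of the time-dependent foliate field $X_t=\sum_i u_i(t)X_i$. It preserves $\cF^1$, covers the flow $\bar\phi_t$ of $\bar X_t$, and satisfies $\phi_t(x_0)=c(t)$. In particular $\phi_1$ fixes $x_0$, so it restricts to a diffeomorphism $\psi$ of $F$. Its derivative at $x_0$ acts on the exact sequence
\[
0\longrightarrow T_{x_0}F/T_{x_0}\cF^1\longrightarrow T_{x_0}M^1/T_{x_0}\cF^1\longrightarrow T_{p(x_0)}W\longrightarrow0 .
\]
We have $\frac{d}{dt}\phi_t^*\nu=\bigl((\Div_\nu X_t)\circ\phi_t\bigr)\phi_t^*\nu$, and likewise for $\bar\phi_t^*m$. So the determinants on the middle and right terms have absolute values
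\[
\exp\int_0^1(\Div_\nu X_t)(c(t))\,dt\quad\text{and}\quad
\exp\int_0^1(\Div_m\bar X_t)(p(c(t)))\,dt .
\]
The determinant on the left term is the quotient of these two determinants. By Lemma \ref{lem:div}, its absolute value is $\exp\int_c\pi^*\kappa_b$.

It remains to identify the map on the left term. Since $\psi$ preserves $\ker\omega$, we have $\psi^*\omega=A\omega$ for a function $A\colon F\to\GL(\fg)$, and $\omega_{x_0}$ conjugates the map in question to $A(x_0)$. Both $\omega$ and $\psi^*\omega$ are basic, so $A$ is constant along the leaves. As the leaves are dense, $A$ is constant. Pulling back the Maurer--Cartan equation gives $A[\omega,\omega]=[A\omega,A\omega]$. Thus $A$ is an automorphism of $\fg$, and $A=Da$ for an automorphism $a$ of the simply connected group $G$.

Let $\tilde\psi$ be the lift of $\psi$ which fixes $\tilde x_0$. The maps $\dev\circ\tilde\psi$ and $a\circ\dev$ both send $\tilde x_0$ to $e$ and both pull $\theta$ back to $A\tilde\omega$, so they coincide. Since $\tilde\psi$ permutes the fiber over $x_0$, it follows that $a(\Gamma)=\Gamma$.
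\end{proof}

A loop $\gamma$ in $M$ need not lift to a loop in $M^1$. However, $O(q)$ has at most two components, so the image of $\pi_1(M^1,x_0)$ has index at most two in $\pi_1(M,\pi(x_0))$. Hence $\gamma^2$ is freely homotopic to $\pi\circ c$ for some $c$ as above. We conclude that for every loop $\gamma$ in $M$ there is an automorphism $a$ of $G$ with
\begin{equation}\label{eq:square}
a(\Gamma)=\Gamma,\qquad \Bigl(\exp\int_\gamma\xi(\cF)\Bigr)^2=|\det Da| .
\end{equation}

\section{Proof of Theorem \ref{thm:ss}}

Every automorphism of $\fg$ preserves the Killing form. If $\fg$ is semisimple, this form is nondegenerate, so $|\det Da|=1$ in \eqref{eq:square}. Thus all periods of $\xi(\cF)$ vanish. By the criterion of \'Alvarez L\'opez \cite{AL1}, the equality $\xi(\cF)=0$ is equivalent to the minimizability of $\cF$. \qed

\section{Automorphisms preserving a dense polycyclic subgroup}\label{sec:poly}

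\begin{defn}
A group is polycyclic if it has a finite subnormal series with cyclic quotients.
\end{defn}

Polycyclic groups are solvable and finitely presented, and they form a class closed under subgroups, quotients and extensions (see \cite{Se}).

\begin{lem}\label{lem:poly}
Let $\Lambda$ be a dense polycyclic subgroup of a Lie group $H$, not necessarily connected. If $a$ is an automorphism of $H$ with $a(\Lambda)=\Lambda$, then the eigenvalues of $Da$ are algebraic integers.
\end{lem}

\begin{proof}
We use induction on the derived length of $\Lambda$. If $\Lambda$ is trivial, so is $H$. Otherwise, let $K$ be the closure of $[\Lambda,\Lambda]$. Both $K$ and $[\Lambda,\Lambda]$ are preserved by $a$, so the induction hypothesis covers the eigenvalues on $\Lie(K)$. It remains to treat those on $V=\Lie(H)/\Lie(K)$.

By density, $K$ contains all commutators of $H$. Thus $H/K$ is an abelian Lie group, and $\exp\colon V\to H/K$ is an open homomorphism with discrete kernel. Put $L=\exp^{-1}(\Lambda K/K)$. This subgroup of $V$ is $Da$-invariant, and it is dense because $\exp$ is open. It is finitely generated, because $\ker(\exp)$ and all subgroups of $\Lambda K/K$ are.

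Given an eigenvalue $\lambda\in\mathbb{C}$ of $Da$ on $V$, choose a nonzero real-linear map $u\colon V\to\mathbb{C}$ with $u\circ Da=\lambda u$. Then $u(L)$ is a nonzero finitely generated subgroup of $\mathbb{C}$ which is stable under multiplication by $\lambda$. Hence $\lambda$ is an algebraic integer.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Given $\gamma$, choose $a$ as in \eqref{eq:square}. By Lemma \ref{lem:poly}, the real number $\det Da$ is a product of algebraic integers. So $|\det Da|$ is an algebraic integer, and so is its square root $\exp\int_\gamma\xi(\cF)$. \qed

\medskip
Nothing was lost by taking $G$ simply connected. Any other connected model group is $G/Z$ for a discrete central subgroup $Z$, and the corresponding holonomy group is $\Gamma/(\Gamma\cap Z)$. Since $Z\cong\pi_1(G/Z)$ is finitely generated and abelian, this quotient is polycyclic exactly when $\Gamma$ is.

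\section{Proof of the Corollaries}

In both cases we check that $\Gamma$ is polycyclic.

\begin{proof}[Proof of Corollary \ref{cor:pi}]
The kernel of $\pi_1(M^1,x_0)\to\pi_1M$ is a quotient of the cyclic group $\pi_1SO(q)$. Hence $\pi_1(M^1,x_0)$ is polycyclic, and so is the image $P$ of $\pi_1F$ in it. The kernel $C$ of $\pi_1F\to P$ is the image of $\pi_2W$ in the homotopy sequence of $p$, and is therefore central. As $\pi_1F$ is finitely generated and $P$ is finitely presented, $C$ is the normal closure of a finite set. Being central, it is a finitely generated abelian group. So $\pi_1F$ and its quotient $\Gamma$ are polycyclic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:growth}]
Carri\`ere \cite{Ca2} proved that the structural Lie algebra of a Riemannian foliation of polynomial growth on a closed manifold is nilpotent. Then $\Gamma$ is finitely generated and nilpotent, hence polycyclic \cite{Se}. For the last assertion, note that one-dimensional leaves grow at most linearly.
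\end{proof}

\section{An example}

Both sides of Proposition \ref{prop:period} can be computed by hand for the torus bundles considered in \cite{Ca1,N2}. Let $B\in\SL(n;\mathbb{Z})$ satisfy $Bv=\lambda v$, where $\lambda>0$ and the coordinates of $v\in\mathbb{R}^n$ are rationally independent. The direction $v$ defines a Riemannian flow on
\[
M=(\mathbb{R}\times T^n)/\bigl((t+1,x)\sim(t,Bx)\bigr).
\]
Take a metric $dt^2+g_t$, where each $g_t$ is translation invariant and $g_{t+1}=B^*g_t$. By \eqref{eq:rummler}, $\kappa=-d\log|v|_{g_t}$. This form is basic, and its integral along the loop $t\mapsto(t,0)$, $0\le t\le1$, is $-\log\lambda$.

On the other side, $G=\mathbb{R}^n/\mathbb{R}v$, and $\Gamma$ is the image of $\mathbb{Z}^n$. The time-one map of the foliate field $\partial/\partial t$ acts on each torus by $B$. The automorphism it induces on $G$ preserves $\Gamma$ and has determinant $1/\lambda$, which is the exponential of the period.

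\end{document}
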